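\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,natbib}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BNB}{\mathcal{BNB}}

\title{A short proof of the asymptotic theory of BNB autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of the main results of Gorgi (2019) on beta
negative binomial autoregressions: stationarity and ergodicity under a contraction condition, and
strong consistency and asymptotic normality of the Maximum Likelihood estimator. Two observations
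shorten the argument. In the shape parameters of the distribution, the Hessian of the log
probability mass function is bounded by a constant. Moreover, one random variable controls the
filter and its first two derivatives for every starting time, so that dominated convergence can
replace the theory of perturbed stochastic recurrence equations. The proof also identifies a
degenerate case, with independent observations, in which the original statements on estimation are
false. They are proved in every other case, under weaker assumptions.
\end{abstract}

\section{Introduction}

Count time series often contain a few values that are too large for a Poisson or negative binomial
model. To accommodate them, \cite{G19} proposed autoregressions with a beta negative binomial (BNB)
conditional distribution, and developed their stationarity and Maximum Likelihood (ML) theory. All
references to that work are to the arXiv version; a journal version appeared as \cite{G20}.

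The stationarity of such models is well understood. Counts with different means are coupled through
their quantiles, and the resulting random map contracts on average. This idea appears in \cite{DL16}
and, for general stochastically ordered families, in \cite{AF21}. It is combined with results on
iterated random maps such as those of \cite{WS04}, \cite{DW08} and \cite{DT21}. The likelihood
theory is heavier. \cite{DRS15} give general conditions for convergence of the ML estimator in
observation-driven models, but do not treat its limit distribution. The only proof of asymptotic
normality for general BNB autoregressions that we know of is Gorgi's, which follows \cite{SM06}. It
bounds nine partial derivatives of the log probability mass function (pmf) one at a time. It obtains
exponential convergence of the filter from \cite{B93}, and of two derivative processes from a
perturbation theorem. Finally, it compares the estimator with an auxiliary estimator built from the
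infinite past.

In this article, these steps are replaced by simpler ones. First, we differentiate with respect to
the shape parameters of the BNB and not its mean. Every gamma function in the pmf then has an affine
argument, and the nine estimates give way to the boundedness of $(\log\Gamma)''$ on a half-line.
Second, we start the filter further and further in the past and bound it, with its derivatives, by
powers of a single weighted sum of the observations. Dominated convergence and the argument of
\cite{M40} and \cite{B57} then give the limits of the observed likelihood and its Hessian. No rate of
convergence for the derivatives and no auxiliary estimator are needed. Third, the ratio of
consecutive BNB probabilities yields the stochastic ordering, the identification of the parameters
and the invertibility of the Fisher information. For stationarity we use the known coupling, written
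as an application of Banach's fixed point theorem, and claim no new idea. Apart from textbook
analysis, the only results quoted are Birkhoff's ergodic theorem and the central limit theorem for
stationary martingale differences.

One correction is necessary. The BNB pmf is symmetric in two of its shape parameters, as is familiar
from its other name, the generalized Waring distribution \citep{I68}. The proofs in \cite{G19} treat
the pmf as identified. We show that this affects the conclusions only if the conditional mean is
constant, and we give counterexamples in that case.

Section \ref{s2} fixes notation for the BNB distribution. Sections \ref{s3} and \ref{s4} state the
results on stationarity and on estimation. Section \ref{s5} specializes them to the linear model,
and Section \ref{s6} concludes. All proofs are in the Appendix.

\section{Preliminaries}\label{s2}

Let $\N=\{0,1,\dots\}$ and $\eta=(r,\alpha,\beta)\in(0,\infty)^3$. Mixing a negative binomial law
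with dispersion $r$ over a success probability $P\sim\mathcal{B}eta(\alpha,\beta)$ gives the pmf
\begin{equation}\label{pmf}
q(y|\eta)=\frac{\Gamma(y+r)\,\Gamma(y+\beta)\,\Gamma(\alpha+r)\,\Gamma(\alpha+\beta)}
{y!\;\Gamma(r)\,\Gamma(\beta)\,\Gamma(\alpha)\,\Gamma(y+r+\alpha+\beta)},\qquad y\in\N .
\end{equation}
It is positive, symmetric in $r$ and $\beta$, and satisfies
\begin{equation}\label{ratio}
\frac{q(y+1|\eta)}{q(y|\eta)}=\frac{(y+r)(y+\beta)}{(y+1)(y+r+\alpha+\beta)} .
\end{equation}
We write $u(y,\eta)=(u_r,u_\alpha,u_\beta)^\top$ and $H(y,\eta)$ for the gradient and the Hessian of
$\log q(y|\eta)$ in $\eta$.

For $\alpha>1$, let $\BNB(\lambda,r,\alpha)$ be the law (\ref{pmf}) with $\beta=(\alpha-1)\lambda/r$,
and the point mass at zero if $\lambda=0$. Its quantile function is $Q(\lambda,\cdot)$. Given $P$,
the first two factorial moments are $rR$ and $r(r+1)R^2$, where $R=(1-P)/P$. Averaging over $P$
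shows that $Y\sim\BNB(\lambda,r,\alpha)$ has mean $\lambda$ and, when $\alpha>2$,
\begin{equation}\label{mom}
\E Y^2=A\lambda^2+B\lambda,\qquad A=\frac{(r+1)(\alpha-1)}{r(\alpha-2)},\quad
B=\frac{\alpha+r-1}{\alpha-2}.
\end{equation}
Throughout, $|\cdot|$ is the Euclidean or operator norm, and $C$ is a finite nonrandom constant that
may change from line to line.

\section{BNB autoregressive models}\label{s3}

Fix $r>0$, $\alpha>1$ and $g_\theta:\N\times[0,\infty)\to[0,\infty)$. The model is
\begin{equation}\label{model}
y_t\,\big|\,(y_{s-1},\lambda_s)_{s\le t}\sim\BNB(\lambda_t,r,\alpha),\qquad
\lambda_{t+1}=g_\theta(y_t,\lambda_t),\qquad t\in\mathbb{Z}.
\end{equation}
Put $\F_t=\sigma(y_s:s\le t)$, and let $\{U_t\}_{t\in\mathbb Z}$ be independent and uniform on
$(0,1)$. A solution is \emph{causal} if $\lambda_t$ is a function of $U_{t-1},U_{t-2},\dots$ and
$y_t=Q(\lambda_t,U_t)$.

\begin{theorem}[stationarity and ergodicity]\label{T1}
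Suppose that there are $c_1,c_2\ge0$ with $c_1+c_2<1$ such that
\begin{equation}\label{lip}
|g_\theta(y,\lambda)-g_\theta(y^*,\lambda^*)|\le c_1|y-y^*|+c_2|\lambda-\lambda^*|
\quad\text{for all } y,y^*,\lambda,\lambda^*.
\end{equation}
(i) The model has exactly one strictly stationary causal solution. It is ergodic, it has
$\E y_t<\infty$, and every strictly stationary solution has the same law.\\
(ii) In this solution, $\lambda_t$ is a fixed measurable function of $(y_{t-1},y_{t-2},\dots)$.
\end{theorem}

\begin{theorem}[weak stationarity]\label{T2}
If, in addition, $\alpha>2$ and $Ac_1^2+2c_1c_2+c_2^2<1$, then $\E y_t^2<\infty$.
\end{theorem}

\section{Maximum Likelihood estimation}\label{s4}

The parameter $\kappa=(r,\alpha,\theta)$ ranges over $K=\Xi\times\Theta$, where
$\Xi\subset(0,\infty)\times(1,\infty)$ and $\Theta\subset\mathbb{R}^n$ are compact. The data
$y_1,\dots,y_T$ come from the stationary solution at $\kappa_0=(r_0,\alpha_0,\theta_0)\in K$, whose
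conditional mean is $\lambda_t$. Let $x(\theta)>0$ be a continuous initial value, for instance a
constant. The filter started at time $s$ is
\[
\lambda_{s,s}(\theta)=x(\theta),\qquad
\lambda_{s,t+1}(\theta)=g_\theta\big(y_t,\lambda_{s,t}(\theta)\big),\quad t\ge s .
\]
Set
\[
\beta_{s,t}(\kappa)=\frac{\alpha-1}{r}\lambda_{s,t}(\theta),\qquad
\eta_{s,t}(\kappa)=\big(r,\alpha,\beta_{s,t}(\kappa)\big),\qquad
l_{s,t}(\kappa)=\log q\big(y_t|\eta_{s,t}(\kappa)\big).
\]
The ML estimator $\hat\kappa_T=(\hat r_T,\hat\alpha_T,\hat\theta_T)$ is any measurable maximizer
over $K$ of $\hat L_T=T^{-1}\sum_{t=1}^T l_{1,t}$. Lemma \ref{Lfilter} shows that the four objects
above have limits as $s\to-\infty$, which we call $\tilde\lambda_t,\beta_t,\eta_t$ and $l_t$. Primes
denote derivatives with respect to the parameter.

\subsection{Consistency}

\begin{assumption}[continuity]\label{A1}
For each $y$, the map $(\theta,\lambda)\mapsto g_\theta(y,\lambda)$ is continuous.
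\end{assumption}
\begin{assumption}[contraction]\label{A2}
Theorem \ref{T1} applies at $\theta_0$. Moreover, (\ref{lip}) holds on all of $\Theta$ with common
constants $(C,c)$ in place of $(c_1,c_2)$, where $0<c<1$.
\end{assumption}
\begin{assumption}[lower bound]\label{A3}
The infimum of $g_\theta(y,\lambda)$ over $\theta\in\Theta$, $y$ and $\lambda$ is positive.
\end{assumption}
\begin{assumption}[identifiability]\label{A4}
If $\theta\in\Theta$ and $g_\theta(y_t,\lambda_t)=g_{\theta_0}(y_t,\lambda_t)$ a.s., then
$\theta=\theta_0$.
\end{assumption}

These follow from Assumptions 4.1--4.4 of \cite{G19}, where the Lipschitz constants are read, as in
the proofs there, as common to all $\theta$. In particular, Gorgi requires that for each $\lambda$
the function $g_\theta(\cdot,\lambda)$ determine $\theta$. This implies Assumption \ref{A4} because
$y_t$ has full support given $\lambda_t$.

We call $\kappa_0$ \emph{exceptional} if $\lambda_t$ is a.s.\ equal to a constant $\bar\lambda$ and
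$(r^*,\alpha_0)\in\Xi$, where $r^*=(\alpha_0-1)\bar\lambda/r_0$. The observations are then
independent and identically distributed.

\begin{theorem}[consistency]\label{T3}
Let Assumptions \ref{A1}--\ref{A4} hold. If $\kappa_0$ is not exceptional, then
$\hat\kappa_T\to\kappa_0$ a.s. If it is exceptional, then a.s.\ every limit point of $\hat\kappa_T$
is $\kappa_0$ or $(r^*,\alpha_0,\theta_0)$.
\end{theorem}

\subsection{Asymptotic normality}

Superscripts on $g$ denote partial derivatives.

\begin{assumption}[second moment]\label{A5}
We have $\alpha_0>2$ and $\E y_t^2<\infty$.
\end{assumption}
\begin{assumption}[linear independence]\label{A6}
If $w\in\mathbb{R}^n$ and $w^\top g^\theta_{\theta_0}(y_t,\lambda_t)=0$ a.s., then $w=0$.
\end{assumption}
\begin{assumption}[smoothness]\label{A7}
For $\theta$ in a closed ball $\Theta_0\subset\Theta$ centred at $\theta_0$ and for $\lambda>0$, the
maps $\theta\mapsto x(\theta)$ and $(\theta,\lambda)\mapsto g_\theta(y,\lambda)$ are twice
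continuously differentiable, and
\[
|g^{\theta}|+|g^{\theta\theta}|\le C(1+y+\lambda),\qquad |g^{\theta\lambda}|+|g^{\lambda\lambda}|\le C .
\]
\end{assumption}

Again these follow from the assumptions with the same numbers in \cite{G19}. The first follows by
Theorem \ref{T2}. For the last, Gorgi takes all first and second derivatives of $g$ to be Lipschitz
in $(y,\lambda)$. This gives linear growth of $g^\theta$ and $g^{\theta\theta}$, and bounds the
$\lambda$-derivatives of $g^\theta$ and $g^\lambda$.

\begin{theorem}[asymptotic normality]\label{T4}
Let Assumptions \ref{A1}--\ref{A7} hold, and let $\kappa_0$ be an interior point of $K$ that is not
exceptional. Then $F_0=-\E\, l_t''(\kappa_0)$ is positive definite,
\[
\sqrt T(\hat\kappa_T-\kappa_0)\xrightarrow{d}N(0,F_0^{-1}),\qquad\text{and}\qquad
\{-\hat L_T''(\hat\kappa_T)\}^{-1}\to F_0^{-1}\ \text{ a.s.}
\]
\end{theorem}

\begin{remark}\upshape
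Theorems 4.1 and 4.2 of \cite{G19} do not exclude exceptional points, but the exclusion is
necessary. At such a point $g_{\theta_0}(y,\bar\lambda)=\bar\lambda$ for all $y$, and
$\eta_t(\kappa_0)=(r_0,\alpha_0,r^*)$. If $r^*\ne r_0$, the symmetry of (\ref{pmf}) shows that
$\kappa_0$ and $(r^*,\alpha_0,\theta_0)$ give the data the same law, so no estimator is consistent at
both. If $r^*=r_0$, then $\partial l_t(\kappa_0)/\partial r=u_r-u_\beta=0$ by symmetry, so $F_0$ is
singular by (\ref{info}) below. Both cases occur under all of Gorgi's assumptions. Take
$g_\theta\equiv\theta$ and $K=[\frac12,3]\times[\frac52,4]\times[\frac12,3]$. Then $(1,3,1)$ and
$(2,3,1)$ are indistinguishable, and $F_0$ is singular at $(2,3,2)$.
\end{remark}

\section{BNB-INGARCH model}\label{s5}

For the linear specification $g_\theta(y,\lambda)=\omega+\phi\lambda+\tau y$ there are no
exceptional points. Thus Theorems 5.1 and 5.2 of \cite{G19} need no correction.

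\begin{theorem}\label{T5}
Let $\Theta$ be a compact subset of $\{\omega>0,\ \phi\ge0,\ \tau>0,\ \phi+\tau<1\}$ and let $x$ be
constant. Then Theorem \ref{T1} applies and $\hat\kappa_T\to\kappa_0$ a.s. If $\alpha>2$ and
$A\tau^2+2\tau\phi+\phi^2<1$ at $\kappa_0$, then $\E y_t^2<\infty$. If, furthermore, $\kappa_0$ is
interior to $K$, the conclusions of Theorem \ref{T4} hold.
\end{theorem}

\section{Conclusion}\label{s6}

The likelihood theory of BNB autoregressions rests on a bounded Hessian, a ratio identity and one
dominating random variable. The distribution enters essentially only through the moments
(\ref{mom}) and Lemmas \ref{Lratio} and \ref{Lbound}. It may therefore be possible to treat other
count distributions built from gamma functions in the same way.

\appendix
\section{Appendix}

\subsection{Proofs}

We work on the canonical space of $\{U_t\}$. The shift $S$, defined by $U_t\circ S=U_{t+1}$, is
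measure preserving and ergodic. The four lemmas used below are proved in Sections \ref{sL} and
\ref{sB}.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $G(\lambda,v)=g_\theta(Q(\lambda,v),\lambda)$ and $\rho=c_1+c_2$. By (\ref{lip}) and Lemma
\ref{Lratio}(i),
\begin{equation}\label{contr}
\E|G(\lambda,U_0)-G(\mu,U_0)|\le\rho|\lambda-\mu| .
\end{equation}
For a nonnegative integrable function $Z$ of $U_{-1},U_{-2},\dots$, let
$\Phi Z=G(Z\circ S^{-1},U_{-1})$. The two arguments of $G$ are independent, so (\ref{contr}) gives
$\E|\Phi Z-\Phi Z^*|\le\rho\,\E|Z-Z^*|$. Also, $\Phi0=g_\theta(0,0)$ is integrable. Hence $\Phi$ is a
contraction of a closed subset of $L^1$, and it has a fixed point $\lambda_0$. Then
$\lambda_t=\lambda_0\circ S^t$ and $y_t=Q(\lambda_t,U_t)$ form a stationary and ergodic causal
solution, with $\E y_t=\E\lambda_t<\infty$.

In any stationary solution $(y^*_t,\lambda^*_t)$, the process $\lambda_t^*$ is a Markov chain with
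transition $\lambda\mapsto G(\lambda,U_0)$. Its $k$-step law from a point $z$ is the law of
$\Phi^kz$, and $\Phi^kz\to\lambda_0$ in $L^1$. If $\pi$ is the law of $\lambda^*_t$ and $f$ is
bounded and continuous, it follows that $\int f\,d\pi=\int\E f(\Phi^kz)\,\pi(dz)\to\E f(\lambda_0)$.
This determines $\pi$, and hence the law of the solution. If the solution is also causal, then
(\ref{contr}) gives
$\E|\lambda^*_t-\lambda_t|\le\rho^k\E|\lambda^*_{t-k}-\lambda_{t-k}|\le2\rho^k\E\lambda_0\to0$. This
proves (i).

For (ii), (\ref{lip}) gives
\begin{equation}\label{forget}
|\lambda_{s,t}(\theta)-\lambda_t|\le c_2^{\,t-s}|x(\theta)-\lambda_s|
\end{equation}
at the true $\theta$. The expectations on the right are summable over $s\le t$, so
$\lambda_t=\lim_{s\to-\infty}\lambda_{s,t}(\theta)$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The variables $Z_k=\Phi^k0$ converge to $\lambda_0$ in $L^1$, so their means are bounded. Put
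$\rho_2=Ac_1^2+2c_1c_2+c_2^2$. From $g_\theta(y,\lambda)\le g_\theta(0,0)+c_1y+c_2\lambda$ and
(\ref{mom}),
\[
\|Z_{k+1}\|_2\le g_\theta(0,0)+\big(\rho_2\|Z_k\|_2^2+c_1^2B\,\E Z_k\big)^{1/2}
\le C+\sqrt{\rho_2}\,\|Z_k\|_2 .
\]
Thus $\sup_k\|Z_k\|_2<\infty$. Fatou's lemma gives $\E\lambda_0^2<\infty$, and (\ref{mom}) gives
$\E y_0^2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $l_{1,t}=l_{1-t,0}\circ S^t$, Lemmas \ref{Lfilter}(i) and \ref{Lerg} show that $\hat L_T$
converges a.s., uniformly on $K$, to the continuous function $L=\E\,l_0$. Therefore every limit point
of $\hat\kappa_T$ maximizes $L$, and it remains to find the maximizers, as in \cite{W49}.

Conditioning on $\F_{t-1}$ shows that $L(\kappa_0)-L(\kappa)$ is the expected Kullback--Leibler
divergence between $q(\cdot|\eta_t(\kappa_0))$ and $q(\cdot|\eta_t(\kappa))$. At a maximizer $\kappa$
these two pmfs thus agree a.s. By Lemma \ref{Lratio}(ii), $\alpha=\alpha_0$ and
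$\{r,\beta_t(\kappa)\}=\{r_0,\beta_t(\kappa_0)\}$. Their means also agree, so
$\tilde\lambda_t(\theta)=\lambda_t$ a.s.\ for every $t$. Hence
\[
g_\theta(y_t,\lambda_t)=\tilde\lambda_{t+1}(\theta)=\lambda_{t+1}=g_{\theta_0}(y_t,\lambda_t)
\quad\text{a.s.},
\]
and $\theta=\theta_0$ by Assumption \ref{A4}. Finally, if $r\ne r_0$, then $\beta_t(\kappa_0)=r$
a.s., which means that $\kappa_0$ is exceptional and $r=r^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $K_0\subset\Xi\times\Theta_0$ be a closed ball centred at $\kappa_0$. By Lemmas \ref{Lfilter}(ii)
and \ref{Lerg}, $\hat L_T''$ converges a.s., uniformly on $K_0$, to the continuous function
$\E\,l_0''$. By Theorem \ref{T3}, a.s.\ for all large $T$,
\[
0=\hat L_T'(\hat\kappa_T)=\hat L_T'(\kappa_0)+
\Big\{\int_0^1\hat L_T''\big(\kappa_0+v(\hat\kappa_T-\kappa_0)\big)\,dv\Big\}(\hat\kappa_T-\kappa_0).
\]
The matrix in braces and $\hat L_T''(\hat\kappa_T)$ both tend to $-F_0$ a.s. It is therefore enough
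to show that (a) $\sqrt T\hat L_T'(\kappa_0)\xrightarrow{d}N(0,F_0)$, and (b) $F_0$ is positive
definite. From now on, everything is evaluated at $\kappa_0$.

(a) The variables $\eta_t$, $\eta_t'$ and $\beta_t''$ are $\F_{t-1}$-measurable. So the chain rule
(\ref{chain}) and Lemma \ref{Lbound}(ii) give
\begin{equation}\label{info}
\E(l_t'|\F_{t-1})=0,\qquad F_0=\E\big(l_t'\,l_t'^\top\big).
\end{equation}
A stationary, ergodic, square-integrable martingale difference sequence $D_t$ satisfies
$T^{-1/2}\sum_{t=1}^TD_t\xrightarrow{d}N(0,\E D_0D_0^\top)$; see \cite{B61}, with the
Cram\'er--Wold device for vectors. We apply this to $D_t=l_t'$. The effect of the initial value is
\[
l_{1,t}'-l_t'=\eta_{1,t}'^\top\big\{u(y_t,\eta_{1,t})-u(y_t,\eta_t)\big\}
+u_\beta(y_t,\eta_t)\,(\beta_{1,t}'-\beta_t').
\]
Let $M_t$ be as in (\ref{M}). Since $H$ is bounded, Lemma \ref{Lfilter} and (\ref{forget}) bound the
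first term by $CM_tc_2^{\,t-1}|x-\lambda_1|$, which is a.s.\ summable. The second term is a
martingale difference, and $u_\beta$ is bounded. Its second moment is thus at most
$C\,\E|\beta'_{1-t,0}-\beta'_0|^2$, which tends to zero by dominated convergence. By orthogonality,
the sum of the second terms over $t\le T$ is $o(\sqrt T)$ in $L^2$. This proves (a).

(b) Suppose that $v^\top F_0v=0$, where $v=(v_r,v_\alpha,w)$. Then $\eta_t'v=(v_r,v_\alpha,v_\beta)$,
with
\[
v_\beta=\beta_t\Big(\frac{v_\alpha}{\alpha_0-1}-\frac{v_r}{r_0}
+\frac{w^\top\tilde\lambda_t'}{\lambda_t}\Big),
\]
and $(\eta_t'v)^\top u(y_t,\eta_t)=0$ a.s.\ by (\ref{info}). Given $\F_{t-1}$, every value of $y_t$
has positive probability. So Lemma \ref{Lratio}(iii) applies, and $v_\alpha=0$, $v_\beta=-v_r$ and
$v_r(\beta_t-r_0)=0$ a.s. As $\kappa_0$ is not exceptional, $\beta_t\neq r_0$ with positive
probability. Hence $v_r=v_\beta=0$, and $w^\top\tilde\lambda_t'=0$ a.s.\ for every $t$. The recursion
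$\tilde\lambda_{t+1}'=g^\lambda\tilde\lambda_t'+g^\theta$ now gives
$w^\top g^\theta_{\theta_0}(y_t,\lambda_t)=0$ a.s., so $w=0$ by Assumption \ref{A6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Condition (\ref{lip}) holds with $(c_1,c_2)=(\tau,\phi)$. Assumptions \ref{A1}--\ref{A3} follow from
the compactness of $\Theta$, and Assumption \ref{A7} holds at interior points by linearity. Given
$\lambda_t$, the count $y_t$ is not degenerate. Since $\tau_0>0$, the stationary process $\lambda_t$
is not constant, so $\kappa_0$ is not exceptional. These two facts also show that $1,\lambda_t,y_t$
are linearly independent, which gives Assumptions \ref{A4} and \ref{A6}. Now apply Theorems \ref{T2},
\ref{T3} and \ref{T4}.
\end{proof}

\subsection{Lemmas}\label{sL}

With $c$ from Assumption \ref{A2}, put $d=c^{1/3}$ and
\begin{equation}\label{M}
M_t=\sum_{j\ge0}d^{\,j}(1+y_{t-j}),\qquad\text{so that}\qquad 1+y_t\le M_t,\quad
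M_{t-j}\le d^{-j}M_t\quad(j\ge0).
\end{equation}
Then $\E M_t<\infty$. Under Assumption \ref{A5}, $\E M_t^2<\infty$ by Minkowski's inequality.

\begin{lemma}\label{Lfilter}
Let Assumptions \ref{A1}--\ref{A3} hold. The following statements hold a.s., with $C$ independent of
$s\le t$ and of the parameter.\\
(i) The functions $\lambda_{s,t}$, $\eta_{s,t}$ and $l_{s,t}$ are bounded by $CM_t$ and converge
uniformly on $K$ as $s\to-\infty$. The limit filter is $\F_{t-1}$-measurable and satisfies
$\tilde\lambda_{t+1}(\theta)=g_\theta(y_t,\tilde\lambda_t(\theta))$ and
$\tilde\lambda_t(\theta_0)=\lambda_t$.\\
(ii) Under Assumption \ref{A7}, on any closed ball $K_0\subset\Xi\times\Theta_0$, their derivatives
of order $m=1,2$ are bounded by $CM_t^m$ and converge uniformly to the derivatives of the limits.
\end{lemma}

\begin{proof}
(i) Iterating $\lambda_{s,t+1}\le C(1+y_t)+c\lambda_{s,t}$ gives $\lambda_{s,t}\le CM_t$. Hence, for
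$s^*\le s\le t$,
\[
|\lambda_{s^*,t}-\lambda_{s,t}|\le c^{\,t-s}|\lambda_{s^*,s}-x|\le Cc^{\,t-s}M_s\le C(c/d)^{t-s}M_t .
\]
So $\lambda_{s,t}$ converges uniformly. The limit inherits the recursion and measurability, and it
equals $\lambda_t$ at $\theta_0$ by (\ref{forget}). By Assumption \ref{A3} and compactness, all the
$\eta_{s,t}(\kappa)$ lie in one set $D$ of the form in Lemma \ref{Lbound}. That lemma gives
$|l_{s,t}|\le CM_t$. For fixed $t$ the $\eta_{s,t}(\kappa)$ stay in a compact subset of $D$, so
$l_{s,t}$ converges uniformly too.

(ii) Differentiating the filter shows that $z=\lambda'$ and $z=\lambda''$ both satisfy
$z_{s,t+1}=a_{s,t}z_{s,t}+b_{s,t}$, with $|z_{s,s}|\le C$ and $a_{s,t}=g^\lambda$. The forcing terms
are, respectively,
\[
b_{s,t}=g^\theta\qquad\text{and}\qquad
b_{s,t}=g^{\theta\theta}+g^{\theta\lambda}\lambda_{s,t}'^\top+\lambda_{s,t}'(g^{\theta\lambda})^\top
+g^{\lambda\lambda}\lambda_{s,t}'\lambda_{s,t}'^\top ,
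\]
where the derivatives of $g$ are taken at $(y_t,\lambda_{s,t})$. In both cases $|a_{s,t}|\le c$, and
\[
z_{s,t+1}=\sum_{j=0}^{t-s}a_{s,t}\cdots a_{s,t-j+1}\,b_{s,t-j}+O(c^{\,t-s}),
\]
where the product is $1$ for $j=0$. Suppose that $|b_{s,t}|\le CM_t^m$ with $m\le2$, and that
$a_{s,t}$ and $b_{s,t}$ converge uniformly as $s\to-\infty$ for each $t$. By (\ref{M}), the $j$th
term of the sum is at most
\[
Cc^{\,j}d^{-2j}M_t^m=Cd^{\,j}M_t^m .
\]
Therefore $|z_{s,t}|\le CM_t^m$, and $z_{s,t}$ converges uniformly by dominated convergence for
series. By (i) and Assumption \ref{A7}, the supposition holds for $\lambda'$ with $m=1$. With that
case proved, it holds for $\lambda''$ with $m=2$.

The bounds and the convergence pass to $\beta_{s,t}=(\alpha-1)\lambda_{s,t}/r$ by the product rule.
They pass to $l_{s,t}$ by Lemma \ref{Lbound}(i) and the chain rule. Indeed, with $\eta'$ the
Jacobian matrix and the indices dropped,
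\begin{equation}\label{chain}
l'=\eta'^\top u=(u_r,u_\alpha,0,\dots,0)^\top+u_\beta\beta',\qquad
l''=\eta'^\top H\,\eta'+u_\beta\beta'' ,
\end{equation}
where $|u|\le CM_t$ and both $u_\beta$ and $H$ are bounded. Finally, uniform limits of derivatives
are the derivatives of the limit.
\end{proof}

The next lemma is a uniform version of the ergodic theorem of \cite{M40} and \cite{B57}. The
covering argument is the usual one for uniform laws of large numbers.

\begin{lemma}\label{Lerg}
Let $f_1,f_2,\dots$ be random continuous functions on a compact set $V$ that converge uniformly to
$f$ a.s., and let $\E\sup_k\sup_V|f_k|<\infty$. Then $\E f$ is continuous, and
$T^{-1}\sum_{t=1}^Tf_t\circ S^t\to\E f$ uniformly on $V$ a.s.
\end{lemma}

\begin{proof}
Fix $\kappa\in V$ and $\varepsilon>0$. Let $V_m=\{\nu\in V:|\nu-\kappa|<1/m\}$ and
$h_m=\sup_{k\ge m}\sup_{\nu\in V_m}|f_k(\nu)-f(\kappa)|$. By dominated convergence,
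$\E h_m<\varepsilon$ for some $m$. Thus $|\E f-\E f(\kappa)|<\varepsilon$ on $V_m$. Birkhoff's
theorem, applied to $h_m$ and to $f(\kappa)$, gives
\[
\limsup_{T\to\infty}\ \sup_{V_m}\Big|\frac1T\sum_{t=1}^Tf_t\circ S^t-\E f\Big|\le2\varepsilon
\quad\text{a.s.}
\]
Cover $V$ by finitely many such sets, and let $\varepsilon\to0$ along a sequence.
\end{proof}

\subsection{Lemmas on the BNB pmf}\label{sB}

Part (i) of the first lemma is known; the ordering is in \cite{W11}.

\begin{lemma}\label{Lratio}
(i) $\E|Q(\lambda,U_0)-Q(\mu,U_0)|=|\lambda-\mu|$ for all $\lambda,\mu\ge0$.\\
(ii) If $q(\cdot|\eta)=q(\cdot|\bar\eta)$, then $\alpha=\bar\alpha$ and
$\{r,\beta\}=\{\bar r,\bar\beta\}$.\\
(iii) If $(v_r,v_\alpha,v_\beta)\,u(y,\eta)=0$ for all $y\in\N$, then $v_\alpha=0$, $v_\beta=-v_r$
and $v_r(\beta-r)=0$.
\end{lemma}

\begin{proof}
(i) The ratio (\ref{ratio}) increases with $\beta$. So, for $\lambda>\mu>0$, the quotient of the pmf
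with mean $\lambda$ by the pmf with mean $\mu$ increases in $y$. The two pmfs therefore cross once,
and $Q(\lambda,\cdot)\ge Q(\mu,\cdot)$. This inequality is trivial for $\mu=0$. The expectation is
thus the difference of the means.

(ii) By (\ref{ratio}), the pmf determines the rational function $(y+r)(y+\beta)/(y+r+\alpha+\beta)$.
No factor cancels, so its zeros and its pole determine $\{r,\beta\}$ and $r+\alpha+\beta$.

(iii) Differentiating the logarithm of (\ref{ratio}) in the given direction yields
\[
\frac{v_r}{y+r}+\frac{v_\beta}{y+\beta}-\frac{v_r+v_\alpha+v_\beta}{y+r+\alpha+\beta}=0
\]
for all $y\in\N$, and hence identically. The third pole differs from the other two, so
$v_r+v_\alpha+v_\beta=0$. What remains is $v_r(y+\beta)+v_\beta(y+r)\equiv0$, and the claims follow.
\end{proof}

\begin{lemma}\label{Lbound}
(i) Let $D=[\varepsilon,1/\varepsilon]^2\times[\varepsilon,\infty)$, where $0<\varepsilon<1$. For
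$y\in\N$ and $\eta\in D$,
\[
|H|+|u_\beta|\le C,\qquad |u|+|\log q|\le C(1+y+\beta).
\]
(ii) If $\alpha>2$, then $\sum_yq\,u=0$ and $\sum_yq\,(H+uu^\top)=0$.
\end{lemma}

\begin{proof}
(i) Let $\psi=(\log\Gamma)'$. On $[\varepsilon,\infty)$, the function
$\psi'(z)=\sum_{j\ge0}(z+j)^{-2}$ is bounded, so $\psi$ is Lipschitz there. Apart from $-\log y!$,
the function $\log q$ is a signed sum of eight terms $\log\Gamma(z)$. Each $z$ is affine in $\eta$
and satisfies $\varepsilon\le z\le C(1+y+\beta)$. This gives the bounds on $H$ and $u$. The Lipschitz
property also bounds
\[
u_\beta=\{\psi(y+\beta)-\psi(y+\beta+r+\alpha)\}+\{\psi(\beta+\alpha)-\psi(\beta)\}.
\]
By Stirling's formula, $q(y|\eta)(1+y)^{\alpha+1}$ is bounded away from $0$ and $\infty$, uniformly
for $y\in\N$ and $\eta$ in a compact subset of $(0,\infty)^3$. Hence $|\log q|\le C(1+y)$ when
$\beta=\varepsilon$. Integrating $u_\beta$ gives the bound for every $\beta\ge\varepsilon$.

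(ii) The first two derivatives of $q$ in $\eta$ are $qu$ and $q(H+uu^\top)$. By (i) and Stirling's
formula they are $O((1+y)^{1-\alpha})$, locally uniformly in $\eta$. Since $\alpha>2$, the identity
$\sum_yq=1$ may be differentiated twice term by term.
\end{proof}

\end{document}
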